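\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\title{A polynomial bound for the finite verification of hypergeometric identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that an identity between proper hypergeometric $m$-fold sums of size $L$ holds for all $n$ if it holds for the first $L^{O(m)}$ values of $n$.
The bound is independent of the heights of the coefficients and is optimal up to the constant in the exponent.
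The earlier a priori bounds were exponential already for single sums.
\end{abstract}

\section{Introduction}

Mechanical proofs of summation identities have a large literature; see \cite{PWZ,W,WZ,Z}.
Zeilberger \cite{Z} observed that both sides of a hypergeometric identity satisfy a linear recurrence, so that finitely many values of $n$ decide whether the identity is true.
Yen \cite{Y1} gave the first a priori bound for the number of these values.
If the integers inside the gamma factors are at most $\Omega$ and the other data are fixed, her bound is $\exp O(\Omega^6\log\Omega)$.
Guo, Hou and Sun \cite{GHS} gave an algorithm which finds smaller bounds for individual identities, and Kauers and Yen \cite{KY} lowered the general bound to $\exp O(\Omega^3\log\Omega)$.

For $q$-hypergeometric identities with an indeterminate $q$, Yen \cite{Y2} obtained a polynomial bound.
To our knowledge, it has remained open whether ordinary identities admit one, even in the case of single sums.
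The obstacle, as noted in \cite{EZ}, is the largest integer root of the leading coefficient of the recurrence, which the works above estimate through heights.
We prove a polynomial bound for any fixed number of summations, with arbitrary linear summation limits and complex parameters.

The sums in question are defined as follows.
Let $m\geq1$, $k=(k_0,\ldots,k_m)$ and $n=k_0$.
By a \emph{form} we mean a function $\ell(k)=l_0k_0+\cdots+l_mk_m+\ell(0)$ with $l_j\in\Z$ and $\ell(0)\in\C$, and we put $\|\ell\|=\sum_j|l_j|+|\re\ell(0)|$.
A \emph{proper hypergeometric $m$-fold sum} is a sequence
\begin{equation}\label{Eq:Sum}
	S(n) = \sum_{k\in\Pi\cap\Z^{m+1},\ k_0=n}P(k)\,y^k\prod_i\Gamma(\ell_i(k))^{\varepsilon_i}\quad (n\geq0),
\end{equation}
where $P\in\C[k]$, $y\in(\C^*)^{m+1}$, $\varepsilon_i=\pm1$ and
\begin{equation*}
	\Pi = \{k\in\R^{m+1} \mid k_0\geq0,\ \lambda_j(k)\geq0\text{ for all }j\}.
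\end{equation*}
Here $\ell_i$ and $\lambda_j$ are finitely many forms, and $\lambda_j(0)\in\Z$.
We assume that the sections $k_0=\mathrm{const}$ of $\Pi$ are bounded, and that no factor with $\varepsilon_i=1$ has a pole at a lattice point of $\Pi$.
The \emph{size} of \eqref{Eq:Sum} is
\begin{equation*}
	m + \deg P + \sum_i(1+\|\ell_i\|) + \sum_j(1+\|\lambda_j\|).
\end{equation*}
It does not involve $y$, the coefficients of $P$, or the imaginary parts of the $\ell_i(0)$.
Sums in fewer variables, and single hypergeometric terms, are included by imposing $\pm k_j\geq0$ on the unused variables.

Let $S$ be a sum of finitely many sequences \eqref{Eq:Sum} of total size at most $L$.
Our main result, Theorem \ref{Thm:Main}, gives an absolute constant $C$ such that
\begin{equation*}
	S(n)=0\ \text{ for }0\leq n<L^{Cm}\quad\Longrightarrow\quad S(n)=0\ \text{ for all }n\geq0.
\end{equation*}
More generally, $L^{Cm}$ consecutive zeros at any place force all later values to vanish.
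The constant $C$ is effective, but we do not try to make it small.

The proof does not use a recurrence.
We write a generating function of $S$ as a Laplace transform of $A$-hypergeometric functions, and bound its order of vanishing by means of the growth exponents of all its branches.

\begin{remark}
The use of a Wronskian and the Fuchs relation to bound multiplicities is classical; see Bertrand and Beukers {\rm\cite{BB}} and, for Abelian integrals, Marde\v{s}i\'{c} {\rm\cite{Mar}}.
That method needs bounds for the local exponents.
Our task is to obtain such bounds uniformly, including irregular singular points, resonant parameters and arguments which lie on the discriminant.
\end{remark}

Section \ref{Sec:Laplace} contains a zero estimate for Laplace transforms of a class of functions which we call tame.
Section \ref{Sec:GKZ} shows that $A$-hypergeometric functions belong to this class.
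Section \ref{Sec:Sum} combines the two results, and treats optimality, several free variables and complexity.

\section{Laplace transform of a tame function}\label{Sec:Laplace}

In this section, we introduce tame functions and bound the gaps in the Taylor series of their Laplace transforms.

Throughout the article, $K\geq2$ is an integer, and an $O$-symbol in an exponent involves only an absolute constant.
By contrast, the constants in $\lesssim$ and in ``$\mathrm{const}$'' may depend on all the data other than the running point.
For the semialgebraic geometry used below, we refer to \cite{BCR}.

A holomorphic germ on $\C^s$ is called \emph{$K$-tame} if there is a nonzero polynomial $\Delta$ of degree at most $K$ with the following properties.
(If $\Delta$ vanishes at the base point, we first move that point slightly.)
\begin{itemize}
\item[(T1)] The germ continues analytically along every path in $\{\Delta\neq0\}$.
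\item[(T2)] Its branches at a point span a space of dimension at most $K$.
\item[(T3)] Along every simply connected semialgebraic subset of $\{\Delta\neq0\}$, each branch is $\lesssim\Lambda^K$ in absolute value, where $\Lambda(x)=1+\|x\|+|\Delta(x)|^{-1}$.
\end{itemize}
This is a quantitative version of the Nilsson class \cite{Ni}.
A semialgebraic set has finitely many connected components.
Hence it is enough to check (T3) on the members of one finite partition into simply connected semialgebraic sets.
For the same reason, the bound in (T3) holds for any branch chosen continuously along a continuous semialgebraic map into $\{\Delta\neq0\}$.

\begin{lemma}\label{Lem:Closure}
{\rm(1)} A sum of at most $K$ germs which are $K$-tame is $K^{O(1)}$-tame.

{\rm(2)} Let $g,c_1,\ldots,c_s$ be Laurent polynomials in $x=(t,v)$ whose exponents are at most $K$ in absolute value, and let $x^0\in(\C^*)^2$.
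If $\Psi$ is a $K$-tame germ at $c(x^0)$, then $g\cdot(\Psi\circ c)$ is $K^{O(1)}$-tame.
\end{lemma}

\begin{proof}
For (1), take the product of the polynomials $\Delta$.

For (2), let $E$ be the polynomial attached to $\Psi$.
It may vanish on the whole image of $c$.
Choose $c^*\in\C^s$ at which the homogeneous part of $E$ of top degree is nonzero, and write
\begin{equation*}
	E(c(x)+zc^*) = \sum_{i\geq j}E_i(x)z^i,\quad E_j\not\equiv0.
\end{equation*}
Let $\Delta=(tv)^aE_j$, where $a=K^{O(1)}$ is such that $\Delta$ is a polynomial divisible by $tv$.
Then $|t|^{-1}$, $|v|^{-1}$ and $|E_j|^{-1}$ are $\lesssim\Lambda^{K^{O(1)}}$.
On $\{\Delta\neq0\}$ put $\rho=|E_j|/(2\sum_i|E_i|)$.
We have
\begin{equation}\label{Eq:Tube}
	|E(c(x)+zc^*)| \geq \tfrac12|z|^j|E_j(x)|\quad (0<|z|\leq\rho(x)).
\end{equation}
Thus $\Psi(c(x)+zc^*)$ continues along every path in the region $\Delta(x)\neq0$, $0<|z|\leq\rho(x)$.

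For $x$ near $x^0$, this function is single-valued in $z$ and its Laurent series has no negative powers of $z$.
Both properties persist under continuation in $x$, by the identity theorem.
Setting $z=0$, we obtain (T1) and (T2) for $\Psi\circ c$.
The value at $z=0$ is the mean over $|z|=\rho(x)$, so (T3) follows from \eqref{Eq:Tube} and (T3) for $\Psi$.
Finally, $|g|\lesssim\Lambda^{K^{O(1)}}$.
\end{proof}

Let $G(t,v)$ be a $K$-tame function which is holomorphic in a connected neighborhood of $\{0\}\times\{|v|=1\}$.
We consider
\begin{equation}\label{Eq:Laplace}
	f(t) = \frac{1}{2\pi\ii}\oint_{|v|=1}G(t,v)e^v\,dv,
\end{equation}
together with an integer $n_0\geq0$ and a polynomial $p(t)$ of degree at most $n_0$.
We assume $f\neq p$.

Let $\Sigma\subset\C$ consist of $0$, the zeros of the leading coefficient of $\Delta$ in $v$, and the zeros of the discriminant in $v$ of the squarefree part of $\Delta$.
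Then $|\Sigma|\leq K^{O(1)}$.
For $t\notin\Sigma$, denote the distinct roots of $\Delta(t,\cdot)$ by $v_i(t)$, and their complement in $\C$ by $X_t$.
Let $\mathcal{G}$ be the local system spanned by the branches of $G$, and let $D$ be a half-plane $\re v<\mathrm{const}$ lying to the left of all roots.
The spaces $H_1(X_t,D;\mathcal{G})$ form a local system on $\C\setminus\Sigma$.
For a class $\gamma$, we prolong its ends to $-\infty$ inside $D$ and set
\begin{equation*}
	I_\gamma(t) = \int_\gamma G(t,v)e^v\,dv.
\end{equation*}
By (T3), the integral converges and is holomorphic in $t$.
The ends may equally be taken in any direction $e^{\ii\vartheta}$ with $\cos\vartheta<0$.

Choose such a direction which is parallel to none of the differences $v_i-v_j$.
The rays $v_i+e^{\ii\vartheta}\R_{\geq0}$ are disjoint.
The pair $(X_t,D)$ is homotopy equivalent to a pointed wedge of circles, given by the Hankel loops around these rays.
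Hence these loops, combined with a basis of $\mathcal{G}$ on $D$, form a basis of $H_1(X_t,D;\mathcal{G})$.
For an element $\gamma$ of this basis, let $v_\gamma$ be the root which it encircles.
We adjoin one formal element $\gamma_0$ with $v_{\gamma_0}=0$ and $I_{\gamma_0}=p$, and call the resulting set a \emph{Hankel basis}.

Let $\mathcal{V}$ be the local system on $\C\setminus\Sigma$ spanned by the germs $I_\gamma$.
It contains $p$.
It also contains $f$, since a slight change of radius makes the circle in \eqref{Eq:Laplace} avoid the roots for all small $t$.
Its rank $r$ satisfies $1\leq r\leq K^2+1$.
We call a subset $\mathcal{I}$ of a Hankel basis \emph{admissible} if the $I_\gamma$ $(\gamma\in\mathcal{I})$ form a basis of $\mathcal{V}$, and we set
\begin{equation*}
	\psi(t) = \min_{\mathcal{I}\text{ admissible}}\ \sum_{\gamma\in\mathcal{I}}\re v_\gamma(t).
\end{equation*}

\begin{lemma}\label{Lem:Super}
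The function $\psi$ does not depend on the Hankel basis.
It is single-valued, continuous and superharmonic on $\C\setminus\Sigma$.
\end{lemma}

\begin{proof}
Let $x$ be a real number different from all $\re v_\gamma(t)$, and take $D$ inside $\{\re v<x\}$.
The rays run to the left.
Hence the elements $\gamma\neq\gamma_0$ with $\re v_\gamma<x$ span the image of $H_1(X_t\cap\{\re v<x\},D;\mathcal{G})$.
It follows that the dimension $r(x)$ of the span of all $I_\gamma$ with $\re v_\gamma<x$ is independent of the basis.
The minimum defining $\psi$ is attained by choosing elements greedily in increasing order of $\re v_\gamma$.
It therefore equals $\int x\,dr(x)$, which proves the first assertion.

One Hankel basis serves for all points near a given $t$, with the same admissible subsets.
So $\psi$ is locally the minimum of finitely many harmonic functions.
\end{proof}

\begin{remark}
The filtration by $\re v_\gamma$ is the one which appears in the Stokes structure of a Fourier--Laplace transform; see Malgrange {\rm\cite{Mal}}.
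Only Lemma {\rm\ref{Lem:Super}} is needed here.
\end{remark}

For $\tau\in\Sigma\cup\{\infty\}$, we use the local coordinate $\zeta=t-\tau$ or $\zeta=1/t$.

\begin{lemma}\label{Lem:Sector}
There is $\kappa=K^{O(1)}$ with the following property.
A punctured neighborhood of $\tau$ is covered by finitely many open sectors, each carrying a Hankel basis such that
\begin{equation}\label{Eq:Sector}
	|I_\gamma^{(j)}(t)| \lesssim |\zeta|^{-\kappa}e^{\re v_\gamma(t)}\quad (0\leq j\leq K^2),
\end{equation}
except that the right side is replaced by $|t|^{n_0}$ when $\tau=\infty$ and $\gamma=\gamma_0$.
\end{lemma}

\begin{proof}
The assertion for $\gamma_0$ is clear.
Since $\deg\Delta\leq K$, the leading coefficient of $\Delta$ in $v$ has absolute value $\gtrsim|\zeta|^K$, and $|v_i|\lesssim|\zeta|^{-K}$.
The discriminant of the squarefree part is a nonzero polynomial of degree at most $2K^2$.
Its expression in terms of the roots gives $|v_i-v_j|\gtrsim|\zeta|^a$ for $i\neq j$, with a positive integer $a=K^{O(1)}$.

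By the Puiseux expansions, each $\arg(v_i-v_j)$ is nearly constant in a small narrow sector around any given direction.
In such a sector we fix $\vartheta$ so that the rays make an angle bounded away from zero with each line through two roots.
We take as the loop around $v_i$ the boundary of the $|\zeta|^{a+1}$-neighborhood of its ray.
For small $\zeta$, all roots are at distance at least $|\zeta|^{a+1}$ from this loop.
Hence $|\Delta|\gtrsim|\zeta|^{K^{O(1)}}$ on it.
The loops form a semialgebraic family, so (T3) gives
\begin{equation*}
	|G(t,v)e^v| \lesssim |\zeta|^{-K^{O(1)}}(1+|v-v_i|)^K\,e^{\re v_i+|v-v_i|\cos\vartheta}
\end{equation*}
for every branch.
Integration yields \eqref{Eq:Sector} for $j=0$.
On a disc of radius $|\zeta|^{K+2}$ around $\zeta$, each $v_i$ varies by a bounded amount.
Cauchy's inequality then gives the bounds for the derivatives in a slightly smaller sector.
Finitely many such sectors cover all directions.
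\end{proof}

Let $W$ be the Wronskian of a basis of $\mathcal{V}$.
It is not identically zero, and analytic continuation multiplies it by constants.
On each sector we may compute $W$, up to a constant, from any admissible subset.
Applying Lemma \ref{Lem:Sector} and taking the minimum over these finitely many subsets, we obtain
\begin{equation}\label{Eq:Wronskian}
	|W|\lesssim|t-\tau|^{-r\kappa}e^{\psi}\quad (t\to\tau\in\Sigma),\qquad
	|W|\lesssim|t|^{n_0+r\kappa}e^{\psi}\quad (t\to\infty).
\end{equation}
There are real numbers $\mu_\tau$ for which
\begin{equation*}
	u(t) = \log|W(t)| - \psi(t) + \sum_{\tau\in\Sigma}\bigl(\mu_\tau\arg(t-\tau)+r\kappa\log|t-\tau|\bigr)
\end{equation*}
is single-valued on $\C\setminus\Sigma$.
It is subharmonic there by Lemma \ref{Lem:Super}.
By \eqref{Eq:Wronskian}, it is bounded above near $\Sigma$, and so extends to a subharmonic function $u\not\equiv-\infty$ on $\C$.
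Moreover,
\begin{equation}\label{Eq:Mass}
	u(t) \leq T\log|t|+\mathrm{const}\quad (t\to\infty),\qquad T = n_0+r\kappa(|\Sigma|+1).
\end{equation}
Hence the Riesz measure of $u$ has total mass at most $T$.
This inequality takes the place of the Fuchs relation.

\begin{theorem}\label{Thm:Zero}
There is $N=K^{O(1)}$ such that every function \eqref{Eq:Laplace} has the following properties.
\begin{itemize}
\item[{\rm(1)}] If $p\neq f$ is a polynomial of degree at most $n_0$, then $\ord_{t=0}(f-p)<n_0+N$.
\item[{\rm(2)}] If $f$ is a nonzero polynomial, then $\deg f<N$.
\end{itemize}
\end{theorem}

\begin{proof}
At $\tau=0$ and at $\tau=\infty$, we choose a subsector of one of the sectors of Lemma \ref{Lem:Sector} in which each $\re v_i$ is either bounded, or tends to $+\infty$ or $-\infty$ at least as fast as a positive power of $|\zeta|^{-1}$.
This is possible by the Puiseux expansions.

(1) Put $M=\ord_{t=0}(f-p)$.
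Let $\mathcal{I}$ be admissible on the chosen sector at $0$, and expand $f-p$ in the basis $I_\gamma$ $(\gamma\in\mathcal{I})$.
Since $f-p$ is not exponentially small, \eqref{Eq:Sector} shows that some $\gamma$ with $\re v_\gamma$ bounded below has a nonzero coefficient.
We replace this $I_\gamma$ by $f-p$ in the Wronskian, and get
\begin{equation*}
	|W| \lesssim |t|^{M-r-r\kappa}\exp\sum_{\gamma\in\mathcal{I}}\re v_\gamma.
\end{equation*}
This holds for every admissible $\mathcal{I}$.
Thus $u\leq(M-r)\log|t|+\mathrm{const}$ in the sector.

Let $\nu\leq T$ be the mass of the Riesz measure at $0$.
The function $u-\nu\log|t|$ is subharmonic with no mass at $0$.
It is therefore bounded above near $0$, and its mean over $|t|=R$ is $o(|\log R|)$ as $R\to0$.
The bound in the sector forces $M-r\leq\nu$.
Hence $M\leq n_0+r+r\kappa(|\Sigma|+1)$.

(2) Take $p=0$ and $n_0=0$, and suppose that $\deg f>\kappa$.
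The polynomial $f$ is a global section of $\mathcal{V}$.
We expand it in an admissible basis on the chosen sector at $\infty$.
By \eqref{Eq:Sector}, some $\gamma$ with $\re v_\gamma\geq|t|^{a}$ has a nonzero coefficient, where $a>0$ is a constant and $|t|$ is large.
Replacing this $I_\gamma$ by $f$ as before, we find that $u\leq-|t|^a+\mathrm{const}\cdot\log|t|$ in the sector.
Together with \eqref{Eq:Mass}, this makes the mean of $u$ over $|t|=R$ tend to $-\infty$ as $R\to\infty$.
That is impossible, since the mean is finite and nondecreasing.
Hence $\deg f\leq\kappa$.
\end{proof}

\section{$A$-Hypergeometric system}\label{Sec:GKZ}

In this section, we prove that limits of $A$-hypergeometric functions with generic parameters are tame.
The bound is exponential only in the codimension of the toric variety.

Let $B$ be an integer $s\times(m+1)$ matrix whose rows $b_1,\ldots,b_s$ generate $\Z^{m+1}$ and satisfy $\sum_ib_i=0$.
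We assume that every nonzero vector of $B\Z^{m+1}$ has at least three nonzero entries.
The group $\Z^s/B\Z^{m+1}$ is free of rank $d+1$, where $d=s-m-2$.
The images $a_1,\ldots,a_s$ of the standard basis are distinct and generate it.
In suitable coordinates, $a_i=(1,a_i')$ with $a_i'\in\Z^d$.
We write $Au=\sum_iu_ia_i$.

For $\beta=(\beta_0,\beta')\in\C^{d+1}$, the $A$-hypergeometric system in the variables $c\in\C^s$ is
\begin{equation}\label{Eq:GKZ}
	\partial^u\Phi=\partial^{u'}\Phi\quad (u,u'\in\Z_{\geq0}^s;\ Au=Au'),\qquad
	\sum_{i=1}^{s}(\theta_i\Phi)\,a_i = -\Phi\,\beta,
\end{equation}
where $\theta_i=c_i\partial/\partial c_i$.
If $\Phi$ is a solution, then $\partial^u\Phi$ is a solution with parameter $\beta+Au$.

A \emph{facet form} is a primitive integral linear function $h$ which is nonnegative on the cone $\sum_i\R_{\geq0}a_i$ and vanishes on one of its facets.
We call $\beta$ \emph{generic} if $\beta_0\notin\Z$ and $\beta$ is nonresonant, that is, $h(\beta)\notin\Z$ for all facet forms $h$.
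Let $\mathcal{T}\subset(\C^*)^s$ be the torus of the points $(x_0x^{a_i'})_i$ with $(x_0,x)\in(\C^*)^{d+1}$, and let $\mathcal{X}$ be its closure in $\C^s$.
The degree of the projective variety of $\mathcal{X}$ is the normalized volume $\vol(A)$.

We use the following known results.
\begin{itemize}
\item[(G1)] The principal $A$-determinant $E(c)$ is a nonzero homogeneous polynomial of degree $(d+1)\vol(A)$.
It vanishes exactly when $\sum_ic_iX_ia_i=0$ for some $X\in\mathcal{X}\setminus\{0\}$ \cite[Chapters 8 and 10]{GKZ3}.
\item[(G2)] For every $\beta$, the solutions of \eqref{Eq:GKZ} continue along every path in $\{E\neq0\}$.
For generic $\beta$, they form there a local system of rank $\vol(A)$ \cite{A,GKZ1}.
\item[(G3)] For generic $\beta$, every solution near a point of $\{E\neq0\}$ is an Euler integral
\begin{equation*}
	\int_Z x^{\beta'}g_c(x)^{-\beta_0}\frac{dx}{x},\qquad g_c(x)=\sum_{i=1}^{s}c_ix^{a_i'},\quad \frac{dx}{x}=\bigwedge_{j=1}^{d}\frac{dx_j}{x_j},
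\end{equation*}
over a compact twisted $d$-cycle $Z$ in $(\C^*)^d\setminus\{g_c=0\}$ \cite[Theorem 2.10]{GKZ2}; see also \cite{MH}.
\end{itemize}

From now on we assume that
\begin{equation}\label{Eq:Size}
	s^{m+2}\leq K,\qquad \prod_{j=0}^{m}\sum_{i=1}^{s}|b_{ij}|\leq K.
\end{equation}

\begin{lemma}\label{Lem:Facet}
We have $\vol(A)\leq K$ and $\deg E\leq K^2$.
There are at most $K$ facet forms $h$, and they satisfy $h(a_i)\leq K$.
\end{lemma}

\begin{proof}
The $m+1$ binomials attached to the columns of $B$ define $\mathcal{T}$ in $(\C^*)^s$.
So $\mathcal{X}$ is an irreducible component of their common zero set, and B\'{e}zout's inequality gives $\vol(A)\leq K$.
The bound for $\deg E$ follows from (G1).

For a facet form $h$, the vector $(h(a_i))_i$ is a primitive integral linear relation among the $b_i$.
Its support is minimal, because the $a_i$ on the facet span a hyperplane.
Hence the support has at most $m+2$ elements and determines $h$.
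By Cramer's rule, each $h(a_i)$ is bounded by the largest absolute value of a minor of $B$, which is at most $K$.
\end{proof}

The substitution $X_i=x^{a_i'}/g_c(x)$ identifies $(\C^*)^d\setminus\{g_c=0\}$ with
\begin{equation*}
	Y_c = \{X\in\mathcal{T}\mid c\cdot X=1\},\qquad c\cdot X=\sum_ic_iX_i.
\end{equation*}
If $\beta=A\xi$, the integrand in (G3) becomes $X^\xi\,dx/x$.
Each $x_j$ is a Laurent monomial in the $X_i$.
Thus $dx/x$ is the restriction of a $d$-form with constant coefficients in the $dX_i/X_i$.
Let $\delta(c)$ be the Euclidean distance from $c$ to $\{E=0\}$.
Since $\delta(c)\leq\|c\|$, the mean value theorem gives
\begin{equation}\label{Eq:Distance}
	\delta(c)^{-1} \lesssim \|c\|^{\deg E-1}|E(c)|^{-1}.
\end{equation}

\begin{lemma}\label{Lem:Retract}
If $E(c)\neq0$, the inclusion of $Y_c'=\{X\in Y_c\mid\|X\|<2/\delta(c)\}$ in $Y_c$ is a homotopy equivalence.
\end{lemma}

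\begin{proof}
The finitely many $\mathcal{T}$-orbits form a Whitney stratification of $\mathcal{X}$.
The tangent space of the orbit through $X$ consists of the vectors $(l(a_i)X_i)_i$, where $l$ runs over the linear functions on $\C^{d+1}$.
It contains $X$, so the hyperplane $c\cdot X=1$ is transverse to all orbits.
We obtain a Whitney stratification of the closed hyperplane section, in which $Y_c$ is a stratum.

Let $X$ be a critical point of $\|X\|^2$ on a stratum.
Then $\overline{X}-\lambda c$, regarded as a complex linear function, annihilates the tangent space of the orbit for some $\lambda\in\C$.
Evaluation at $X$ gives $\lambda=\|X\|^2$.
Hence $c'=c-\overline{X}/\|X\|^2$ satisfies $\sum_ic_i'X_ia_i=0$.
By (G1) we have $E(c')=0$, and so $\delta(c)\leq1/\|X\|$.

Thus the proper function $\|X\|^2$ is a submersion on each stratum over $(\delta(c)^{-2},\infty)$.
The assertion follows from Thom's first isotopy lemma \cite[Part I, Section 1.5]{GM}.
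\end{proof}

\begin{lemma}\label{Lem:Integral}
The set $\{E\neq0\}$ has a finite partition into simply connected semialgebraic sets $U$, each of which carries finitely many functions $F_\sigma(c,\xi)$, entire in $\xi\in\C^s$, with the following properties.
\begin{itemize}
\item[{\rm(1)}] If $\beta=A\xi$ is generic, then every branch along $U$ of a solution of \eqref{Eq:GKZ} is a linear combination of the $F_\sigma(\cdot,\xi)$.
\item[{\rm(2)}] We have $|F_\sigma(c,\xi)|\lesssim\delta(c)^{-\sum_i\re\xi_i}$, uniformly for $c\in U$ and for $\xi$ in a compact subset of $\{\re\xi_1>0,\ldots,\re\xi_s>0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The sets $Y_c'$ form a semialgebraic family.
By Hardt's theorem \cite[Theorem 9.3.2]{BCR}, the family is semialgebraically trivial over each member $U$ of a finite partition, which we refine into cells.
We retract one fiber onto a compact triangulated semialgebraic subset and transport this subset by the trivialization.
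This gives finitely many semialgebraic families of $d$-simplices $\sigma(c)\subset Y_c'$, $c\in U$.

The total space of each family is simply connected, and we fix branches of the $\log X_i$ on it.
Their imaginary parts are bounded.
Indeed, the total space splits into finitely many connected pieces on which the real and imaginary parts of $X_i$ have constant signs.
We set
\begin{equation*}
	F_\sigma(c,\xi) = \int_{\sigma(c)}X^\xi\,\frac{dx}{x}.
\end{equation*}

By (G3) and Lemma \ref{Lem:Retract}, a solution near one point of $U$ is the integral over a twisted cycle made of these simplices.
Keeping the coefficients fixed as $c$ moves in $U$, we get a continuous family of compact twisted cycles.
The integral over this family is the analytic continuation of the solution, which proves (1).

For (2), put $R=2/\delta(c)$ and cut $\sigma(c)$ into the pieces
\begin{equation*}
	2^{-j_i-1}R<|X_i|\leq2^{-j_i}R\quad (i=1,\ldots,s),\qquad j\in\Z_{\geq0}^s.
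\end{equation*}
Rescale the coordinates so that a piece lies in $\{1/2<|X_i|\leq1\}$.
This does not change the forms $dX_i/X_i$.
All rescaled pieces belong to one semialgebraic family of sets of dimension at most $d$, whose parameters are $c$ and the scaling factors.
Their $d$-dimensional measures are uniformly bounded, by the Cauchy--Crofton formula \cite[Chapter 5]{YC}.
Hence
\begin{equation*}
	|F_\sigma(c,\xi)| \lesssim \sum_{j\in\Z_{\geq0}^s}\prod_{i=1}^{s}(2^{-j_i}R)^{\re\xi_i} \lesssim R^{\sum_i\re\xi_i}. \qedhere
\end{equation*}
\end{proof}

We now pass to arbitrary parameters.
Let $\alpha(\eta)\in\C^s$ be holomorphic near $\eta=0$, with $\sum_i|\re\alpha_i(0)|\leq K$, and put $\beta(\eta)=-A\alpha(\eta)$.
We assume that
\begin{equation}\label{Eq:Generic}
	\sum_ih_i\alpha_i(\eta)\ \text{ is nonconstant whenever }\ 0\neq(h_i)_i\in\Z_{\geq0}^s,\quad \sum_ih_ib_i=0.
\end{equation}
Taking $h_i=h(a_i)$ for a facet form $h$, and also $h_i=1$, we see that $\beta(\eta)$ is generic for all small $\eta\neq0$.
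So are its translates $\beta(\eta)+Au$ with $u\in\Z^s$.

\begin{theorem}\label{Thm:Tame}
Let $\Phi_\eta(c)$ be holomorphic in $(c,\eta)$ near a point $(c^0,0)$, and suppose that it solves \eqref{Eq:GKZ} with parameter $\beta(\eta)$.
Then $\widetilde{P}(\theta)\Phi_0$ is $K^{O(1)}$-tame for every polynomial $\widetilde{P}$ of degree at most $K$.
\end{theorem}

\begin{proof}
We take $\Delta=E$.
By (G2), each $\Phi_\eta$ continues along every path in $\{E\neq0\}$, which gives (T1).
By Hartogs' lemma, applied along a chain of polydiscs, the continuations are jointly holomorphic in $(c,\eta)$.
Any $\vol(A)+1$ of them are linearly dependent for small $\eta\neq0$.
Dependence means that all determinants of values vanish, so it also holds at $\eta=0$.
This gives (T2).

We turn to (T3).
The function $F(c,\eta)=\widetilde{P}(\theta)\Phi_\eta$ is a linear combination of the $c^u\partial^u\Phi_\eta$ with $|u|\leq K$.
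For a facet form $h$, the Euler equations in \eqref{Eq:GKZ} give
\begin{equation}\label{Eq:Shift}
	c^u\partial^u\Phi_\eta = \frac{-1}{h(\beta(\eta)+Au)}\sum_{i=1}^{s}h(a_i)\,c^{u+\mathbf{e}_i}\partial^{u+\mathbf{e}_i}\Phi_\eta\quad (\eta\neq0),
\end{equation}
where the $\mathbf{e}_i$ are the standard basis vectors.
We apply \eqref{Eq:Shift} to a term whenever $\re h(\beta(0)+Au)\leq0$ for some $h$.
In each resulting term, the value of this $h$ has increased by at least $1$, and no other facet form has decreased.
By Lemma \ref{Lem:Facet}, there are at most $K$ facet forms, and $|\re h(\beta(0))|\leq K^2$.
Hence the process stops with $|u|\leq K+K(K^2+1)$.
In all remaining terms, $\re\beta(0)+Au$ lies in the interior of the cone.

For each remaining $u$, write $\beta(0)+Au=A\xi^u$ with all $\re\xi^u_i>0$, and put $\xi^u(\eta)=\xi^u+\alpha(0)-\alpha(\eta)$.
Then $A\xi^u(\eta)=\beta(\eta)+Au$.
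For small $\eta$, the real parts of the $\xi^u_i(\eta)$ are positive and their sum is at most $K^{O(1)}$.

Fix a set $U$ of Lemma \ref{Lem:Integral} and a branch of $F$ along it.
Let $F_1,F_2,\ldots$ be the finitely many functions $c^uF_\sigma(c,\xi^u(\eta))$.
By that lemma, $F(\cdot,\eta)$ lies in the span of the $F_j(\cdot,\eta)$ for each small $\eta\neq0$.
By that lemma and \eqref{Eq:Distance}, we also have $|F_j|\lesssim\Lambda^{K^{O(1)}}$, uniformly for small $\eta$.

It remains to control the coefficients.
Among the determinants $\det(F_j(c^{(i)},\eta))$, formed from some of the $F_j$ and equally many points $c^{(i)}\in U$, choose one of maximal order which is not identically zero, and call it $M(\eta)$.
(If there is none, then $F=0$ on $U$.)
Where $M(\eta)\neq0$, the chosen $F_j$ span all the others.
Cramer's rule gives
\begin{equation*}
	M(\eta)F(c,\eta) = \sum_jM_j(\eta)F_j(c,\eta)\quad (c\in U)
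\end{equation*}
with holomorphic $M_j$.
Thus $|F|\lesssim\Lambda^{K^{O(1)}}$ uniformly on a small circle $|\eta|=\mathrm{const}$ which avoids the zeros of $M$.
The maximum principle gives the same bound at $\eta=0$.
\end{proof}

\begin{remark}
The computation in Lemma {\rm\ref{Lem:Retract}} is a variant of the condition number theorem; cf.\ Shub and Smale {\rm\cite{SS}}.
The shift \eqref{Eq:Shift} corresponds to the integration by parts which continues Euler--Mellin integrals in {\rm\cite{BFP,NP}}.
\end{remark}

\section{Hypergeometric multisum}\label{Sec:Sum}

In this section, we represent a generating function of \eqref{Eq:Sum} in the form \eqref{Eq:Laplace} and deduce the main theorem.

Consider a sum \eqref{Eq:Sum} of size at most $L$, where $L\geq2$ is an integer.
A vertex of the section $k_0=n$ of $\Pi$ is determined by $m$ of the equations $\lambda_j=0$.
Cramer's rule gives $|k_j|\leq L^m(n+1)$ on $\Pi$.
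We set
\begin{equation*}
	J=L^{m+1},\quad w(k)=\sum_{j=0}^{m}w_jk_j=\sum_i\varepsilon_i(\ell_i(k)-\ell_i(0)),\quad \omega(k)=J(n+1)-w(k).
\end{equation*}
Then $\omega\geq0$ on $\Pi$.
The product
\begin{equation*}
	Q(k) = \frac{\Gamma(\omega(k)+1)}{\Gamma(J(n+1)+1)}\prod_i\Gamma(\ell_i(k))^{\varepsilon_i}
\end{equation*}
is \emph{balanced}: the linear parts of the arguments have the same sum in the numerator and in the denominator.
Define
\begin{equation*}
	G(t,v) = \sum_{k\in\Pi\cap\Z^{m+1}}P(k)\,y^kQ(k)\,t^nv^{-\omega(k)-1}.
\end{equation*}
Lemma \ref{Lem:Deform} below shows that this series converges near $\{0\}\times\{|v|=1\}$.
Termwise integration gives
\begin{equation}\label{Eq:Generating}
	\frac{1}{2\pi\ii}\oint_{|v|=1}G(t,v)e^v\,dv = \sum_{n=0}^{\infty}\frac{S(n)}{(J(n+1))!}\,t^n.
\end{equation}

To prove that $G$ is tame, we encode the summation limits in gamma factors and perturb the parameters.
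A similar perturbation of gamma arguments is used for multisums in \cite{W}.
Let $\mu$ run over the $2m+1$ forms
\begin{equation*}
	n,\qquad J(n+1)\pm k_j\quad (j=1,\ldots,m),
\end{equation*}
and let $\Pi'\supset\Pi$ be the set where all of them are nonnegative.
We append to $Q$, without cancelling, the quotients $\Gamma(\lambda_j+1)/\Gamma(\lambda_j+1)$ and $\Gamma(\mu+1)/\Gamma(\mu+1)$.
The result is a balanced product of $s=O(L)$ gamma factors.

We call the $2m+1$ appended denominators $\Gamma(\mu+1)$ \emph{fixed}.
To the argument of each other factor we add a power $\eta^{e_i}$.
Here the $e_i$ are distinct positive integers, and each exponent used in the denominator exceeds the sum of all exponents used in the numerator.
Denote the perturbed product by $Q_\eta(k)$.
Choose $\eta_0>0$ so small that no argument in the numerator is an integer for $k\in\Z^{m+1}$ and $0<|\eta|\leq\eta_0$.

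\begin{lemma}\label{Lem:Deform}
For $k\in\Z^{m+1}$, the function $Q_\eta(k)$ is holomorphic on $|\eta|\leq\eta_0$, and it vanishes identically if $k\notin\Pi'$.
We have $Q_0(k)=Q(k)$ for $k\in\Pi$, and $Q_0(k)=0$ otherwise.
There is a constant $R$ such that $|Q_\eta(k)|\leq R^{n+1}$ for $k\in\Pi'$ and $|\eta|\leq\eta_0$.
\end{lemma}

\begin{proof}
If $k\notin\Pi'$, a fixed factor makes the product zero.
If $k\in\Pi$, no factor of the numerator has a pole at $\eta=0$, and the appended quotients tend to $1$.
If $k\in\Pi'\setminus\Pi$, then some $\lambda_j(k)$ is a negative integer.
The corresponding denominator contributes a zero at $\eta=0$ whose order exceeds the total order of the poles.

For the last assertion, we may assume $|\eta|=\eta_0$ by the maximum principle.
Consider one factor, and let $l\in\Z$ be the value at $k$ of the linear part of its argument.
On $\Pi'$ we have $|l|\lesssim n+1$.
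By Stirling's formula and the reflection formula, the factor is bounded by
\begin{equation*}
	\mathrm{const}^{\,|l|+1}(|l|+1)^{\pm l} \leq \mathrm{const}^{\,n+1}(n+1)^{\pm l},
\end{equation*}
with the sign $+$ for a gamma function and $-$ for a reciprocal one.
The powers of $n+1$ cancel, since the product is balanced.
\end{proof}

For $\eta\neq0$, the reflection formula moves all gamma factors to the denominator:
\begin{equation*}
	\chi^kQ_\eta(k) = \frac{\varphi(\eta)}{\prod_{i=1}^{s}\Gamma(1+\alpha_i(\eta)+b_i\cdot k)}.
\end{equation*}
Here $\chi\in\{\pm1\}^{m+1}$, $b_i\in\Z^{m+1}$, and $\varphi(\eta)$ is independent of $k$.
The function $\alpha_i(\eta)$ is constant for a fixed factor, and equals $\alpha_i(0)\pm\eta^{e_i}$ otherwise.
Let $B$ be the matrix with rows $b_i$.
The hypotheses of Section \ref{Sec:GKZ} hold for the following reasons.
\begin{itemize}
\item Balance means $\sum_ib_i=0$.
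\item The fixed factors have the linear parts $n$ and $Jn\pm k_j$, so the $b_i$ generate $\Z^{m+1}$.
At any $k\neq0$, at least two of these linear parts are nonzero.
Each occurs twice up to sign, so $Bk$ has at least four nonzero entries.
\item The $b_i$ of the fixed factors have a positive coefficient of $n$.
A nonzero nonnegative relation among the $b_i$ must therefore involve a perturbed factor.
As the $e_i$ are distinct, \eqref{Eq:Generic} follows.
\item We have $\sum_i|b_{ij}|=O(L)$ for $j\geq1$, while $\sum_i|b_{i0}|$ and $\sum_i|\re\alpha_i(0)|$ are $O(mJ)$, with absolute constants.
Since $m\leq L$, all the size conditions, including \eqref{Eq:Size}, hold with $K=L^{O(m)}$.
\end{itemize}

Consider the series
\begin{equation*}
	\Phi_\eta(c) = \sum_{k\in\Z^{m+1}}\chi^kQ_\eta(k)\,c^{\alpha(\eta)+Bk}.
\end{equation*}
Put $z_j=\prod_ic_i^{b_{ij}}$, so that $c^{Bk}=z^k$.
By Lemma \ref{Lem:Deform}, the series converges locally uniformly for $|\eta|\leq\eta_0$, for $z_1,\ldots,z_m$ in a given compact subset of $\C^*$, and for small $z_0$.
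It solves \eqref{Eq:GKZ} with $\beta(\eta)=-A\alpha(\eta)$.
For $\eta\neq0$, this follows from $AB=0$ and the rule $\frac{d}{dx}\frac{x^a}{\Gamma(a+1)}=\frac{x^{a-1}}{\Gamma(a)}$ by a shift of $k$.
For $\eta=0$, it follows by continuity.

Let $i_0,i_1,\ldots,i_m$ be the indices of the fixed factors with $\mu=n$ and $\mu=J(n+1)+k_j$.
On the term indexed by $k$, the operators $\theta_{i_0}$ and $\theta_{i_j}-J\theta_{i_0}-J$ act as multiplication by $n$ and $k_j$.
Hence
\begin{equation*}
	\Psi(c) = \sum_{k\in\Pi\cap\Z^{m+1}}P(k)\chi^kQ(k)\,c^{\alpha(0)+Bk}
\end{equation*}
equals $\widetilde{P}(\theta)\Phi_0$ for a polynomial $\widetilde{P}$ of degree at most $L$.
By Theorem \ref{Thm:Tame}, it is $L^{O(m)}$-tame.
We now substitute
\begin{equation*}\begin{split}
	&z_0=\chi_0y_0\,tv^{w_0-J},\qquad z_j=\chi_jy_jv^{w_j}\quad (j=1,\ldots,m),\\
	&c_{i_0}=z_0(z_1\cdots z_m)^{-J},\qquad c_{i_j}=z_j,\qquad c_i=1\ \text{ for all other }i.
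\end{split}\end{equation*}
This agrees with $c^{Bk}=z^k$.
For small $t\neq0$ and $v$ near $1$, we obtain
\begin{equation*}
	G(t,v) = v^{-J-1}(z_1\cdots z_m)^{-J}\,\Psi(c(t,v)).
\end{equation*}
By Lemma \ref{Lem:Closure} (2), the function $G$ is $L^{O(m)}$-tame.
We can now state the main result.

\begin{theorem}\label{Thm:Main}
There is an absolute positive integer $C$ with the following property.
Let $S$ be a sum of finitely many proper hypergeometric $m$-fold sums whose sizes add up to at most $L$, where $L\geq2$ is an integer, and put $N=L^{Cm}$.
If $n_0\geq0$ and
\begin{equation*}
	S(n_0)=S(n_0+1)=\cdots=S(n_0+N-1)=0,
\end{equation*}
then $S(n)=0$ for all $n\geq\min(n_0,N)$.
In particular, $S$ vanishes identically if it vanishes for $0\leq n<N$.
\end{theorem}

\begin{proof}
There are at most $L$ summands, and we use the same $J$ for all of them.
By Lemma \ref{Lem:Closure} (1), the sum of their functions $G$ is $L^{O(m)}$-tame.
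By \eqref{Eq:Generating}, Theorem \ref{Thm:Zero} applies to $f(t)=\sum_nS(n)t^n/(J(n+1))!$, and its conclusions hold with $N=L^{Cm}$ for a suitable absolute $C$.
Let $p$ be the sum of the terms of $f$ of degree less than $n_0$.
Then $f-p$ vanishes to order at least $n_0+N$, so $f=p$ by part (1).
By part (2), either $f=0$ or $\deg f<N$.
\end{proof}

\begin{remark}
The exponent must grow linearly with $m$.
For an integer $a\geq\max(m,3)$, let $S(n)$ count the integer solutions of
\begin{equation*}
	k_1\geq a,\qquad k_{j+1}\geq ak_j\quad (1\leq j<m),\qquad k_m\leq n.
\end{equation*}
This sum has size $L=m(a+3)+3\leq a^3$, and its first nonzero value occurs at $n=a^m\geq L^{m/3}$.
\end{remark}

The definition \eqref{Eq:Sum} extends to several free variables: we replace $k_0$ by $n_1,\ldots,n_r\geq0$ and add $r$ to the size.
Since Theorem \ref{Thm:Main} is uniform in $y$, it covers this case as well.

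\begin{corollary}
There is an absolute constant $C'$ with the following property.
Let $S(n_1,\ldots,n_r)$ be a sum of proper hypergeometric $m$-fold sums of total size at most $L$.
If $S$ vanishes for $n_1+\cdots+n_r<L^{C'(m+r)}$, then it vanishes on $\Z_{\geq0}^r$.
\end{corollary}

\begin{proof}
For $x\in(\C^*)^r$, the sequence
\begin{equation*}
	S_x(n)=\sum_{n_1+\cdots+n_r=n}S(n_1,\ldots,n_r)\,x_1^{n_1}\cdots x_r^{n_r}
\end{equation*}
is a sum of proper hypergeometric $(m+r)$-fold sums of total size $O(L^2)$.
By Theorem \ref{Thm:Main}, it vanishes identically for every $x$.
It remains to compare coefficients in $x$.
\end{proof}

\begin{corollary}
Fix $m$.
Consider identities between sums \eqref{Eq:Sum} in which the $\ell_i(0)$ are integers, and the $y_j$ and the coefficients of $P$ are rational.
Whether such an identity holds for all $n\geq0$ can be decided in time polynomial in its size $L$ and in the bit length of the rational data.
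\end{corollary}

\begin{proof}
We evaluate both sides exactly for $n<L^{Cm}$.
This involves $L^{O(m^2)}$ terms, and all exponents and arguments of gamma factors in them are integers of absolute value at most $L^{O(m)}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A}
	A. Adolphson,
	Hypergeometric functions and rings generated by monomials,
	Duke Math. J. \textbf{73} (1994) 269--290.
\bibitem{BFP}
	C. Berkesch, J. Forsg{\aa}rd and M. Passare,
	Euler--Mellin integrals and $A$-hypergeometric functions,
	Michigan Math. J. \textbf{63} (2014) 101--123.
\bibitem{BB}
	D. Bertrand and F. Beukers,
	\'{E}quations diff\'{e}rentielles lin\'{e}aires et majorations de multiplicit\'{e}s,
	Ann. Sci. \'{E}cole Norm. Sup. \textbf{18} (1985) 181--192.
\bibitem{BCR}
	J. Bochnak, M. Coste and M.-F. Roy,
	Real Algebraic Geometry,
	Springer, 1998.
\bibitem{EZ}
	S. B. Ekhad and D. Zeilberger,
	Curing the Andrews syndrome,
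	J. Difference Equ. Appl. \textbf{4} (1998) 299--310.
\bibitem{GKZ2}
	I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky,
	Generalized Euler integrals and $A$-hypergeometric functions,
	Adv. Math. \textbf{84} (1990) 255--271.
\bibitem{GKZ3}
	I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky,
	Discriminants, Resultants, and Multidimensional Determinants,
	Birkh\"{a}user, 1994.
\bibitem{GKZ1}
	I. M. Gelfand, A. V. Zelevinsky and M. M. Kapranov,
	Hypergeometric functions and toral manifolds,
	Funct. Anal. Appl. \textbf{23} (1989) 94--106.
\bibitem{GM}
	M. Goresky and R. MacPherson,
	Stratified Morse Theory,
	Springer, 1988.
\bibitem{GHS}
	Q.-H. Guo, Q.-H. Hou and L. H. Sun,
	Proving hypergeometric identities by numerical verifications,
	J. Symbolic Comput. \textbf{43} (2008) 895--907.
\bibitem{KY}
	M. Kauers and L. Yen,
	On the length of integers in telescopers for proper hypergeometric terms,
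	J. Symbolic Comput. \textbf{66} (2015) 21--33.
\bibitem{Mal}
	B. Malgrange,
	\'{E}quations Diff\'{e}rentielles \`{a} Coefficients Polynomiaux,
	Birkh\"{a}user, 1991.
\bibitem{Mar}
	P. Marde\v{s}i\'{c},
	An explicit bound for the multiplicity of zeros of generic Abelian integrals,
	Nonlinearity \textbf{4} (1991) 845--852.
\bibitem{MH}
	S.-J. Matsubara-Heo,
	Euler and Laplace integral representations of GKZ hypergeometric functions,
	arXiv:1904.00565.
\bibitem{NP}
	L. Nilsson and M. Passare,
	Mellin transforms of multivariate rational functions,
	J. Geom. Anal. \textbf{23} (2013) 24--46.
\bibitem{Ni}
	N. Nilsson,
	Some growth and ramification properties of certain integrals on algebraic manifolds,
	Ark. Mat. \textbf{5} (1965) 463--476.
\bibitem{PWZ}
	M. Petkov\v{s}ek, H. S. Wilf and D. Zeilberger,
	$A=B$,
	A K Peters, 1996.
\bibitem{SS}
	M. Shub and S. Smale,
	Complexity of B\'{e}zout's theorem I: Geometric aspects,
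	J. Amer. Math. Soc. \textbf{6} (1993) 459--501.
\bibitem{W}
	K. Wegschaider,
	Computer generated proofs of binomial multi-sum identities,
	Diploma thesis, RISC, Johannes Kepler Universit\"{a}t Linz, 1997.
\bibitem{WZ}
	H. S. Wilf and D. Zeilberger,
	An algorithmic proof theory for hypergeometric (ordinary and ``$q$'') multisum/integral identities,
	Invent. Math. \textbf{108} (1992) 575--633.
\bibitem{Y1}
	L. Yen,
	A two-line algorithm for proving terminating hypergeometric identities,
	J. Math. Anal. Appl. \textbf{198} (1996) 856--878.
\bibitem{Y2}
	L. Yen,
	A two-line algorithm for proving $q$-hypergeometric identities,
	J. Math. Anal. Appl. \textbf{213} (1997) 1--14.
\bibitem{YC}
	Y. Yomdin and G. Comte,
	Tame Geometry with Application in Smooth Analysis,
	Lecture Notes in Math. \textbf{1834}, Springer, 2004.
\bibitem{Z}
	D. Zeilberger,
	Sister Celine's technique and its generalizations,
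	J. Math. Anal. Appl. \textbf{85} (1982) 114--145.
\end{thebibliography}
\end{document}
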